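\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\cly}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cran}{\overline{\operatorname{ran}}\,}
\let\phi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Inner functions and invariant subspaces in polydiscs}
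\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beurling's theorem attaches an inner function to every nonzero submodule of the Hardy space of the disc. We prove that on the polydisc there are submodules that no inner function can detect. For each $n\ge 2$, we construct a proper submodule $\cls$ of $H^2(\D^n)$ such that $\cls+\phi H^2(\D^n)$ is dense for every nonzero bounded analytic function $\phi$. In the opposite direction, every Beurling tuple in two or more variables has a continuous chain of joint hyperinvariant subspaces, cut out by one singular inner function of one variable. We also solve a problem of Izuchi, Nakazi and Seto on ideals generated by two inner functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

The model theory of Sz.-Nagy and Foias \cite{NF} rests on the fact that the invariant subspaces of a shift are the ranges of inner functions. On the polydisc $\D^n$, $n\geq 2$, Rudin showed that an invariant subspace need not be generated by an inner function, and need not contain a nonzero bounded function \cite{Ru1,Ru2}. The commuting tuples that do come from inner functions were identified in \cite{BDDS}, and Debnath, Pradhan and Sarkar \cite{DPS} computed their characteristic functions. In this paper we ask how far inner functions reach into the general theory, and what they say about invariant subspaces.

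We fix some terminology. A \textit{submodule} of the Hardy space $H^2_{\cle_*}(\D^n)$ is a closed subspace $\cls$ invariant under $M_{z_1},\dots,M_{z_n}$. Its orthogonal complement $\clq$ is a \textit{quotient module}, and the operators $C_i=P_\clq M_{z_i}|_\clq$ form the \textit{model tuple} on $\clq$. An inner function $\Theta$ on $\D^n$, whose values are operators from $\cle$ to $\cle_*$, defines the \textit{Beurling quotient module}
\[
\clq_\Theta=H^2_{\cle_*}(\D^n)\ominus\Theta H^2_{\cle}(\D^n).
\]
A \textit{Beurling tuple} is a tuple unitarily equivalent to the model tuple on some $\clq_\Theta$.

\begin{question}\label{quest}
Let $n\geq 2$.
\begin{enumerate}
\item Does every nonzero quotient module of $H^2(\D^n)$ have a nonzero vector in common with $\clq_\theta$, for some scalar inner function $\theta$?
\item Does every Beurling tuple on a nonzero space have a nontrivial joint invariant subspace?
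\end{enumerate}
\end{question}

Part (1) is a very weak form of Beurling's theorem, as it only asks that some inner function account for some piece of $\clq$. The answer is yes if $\cls=\clq^\perp$ contains an inner function, or is divisible by a nonconstant one, or has a common zero. In particular, it is yes for the two examples of Rudin described in \cite[Section 2.2]{Yang}. Our main result is that the answer is no in general.

\begin{thm}\label{thm: main}
Let $n\geq 2$. There is a submodule $\cls\neq H^2(\D^n)$ such that
\[
\overline{\cls+\phi H^2(\D^n)}=H^2(\D^n)
\]
for every nonzero $\phi\in H^\infty(\D^n)$. In particular, $\cls^\perp\cap\clq_\theta=\{0\}$ for every scalar inner function $\theta$ on $\D^n$.
\end{thm}

Thus no proper submodule containing $\cls$ contains a nonzero bounded function. Rudin's phenomenon holds not only for $\cls$, but throughout the lattice above it. For the model tuple on $\cls^\perp$, this means that no compression to a nonzero co-invariant subspace is annihilated by a nonzero bounded function.

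The proof transfers quotient modules of the Bergman space to the polydisc. The classical way to do so is along the diagonal (see \cite{Ru1} and \cite[Example 3.7]{Yang}), but then the resulting submodule always contains $z_1-z_2$. We use instead a curve such as
\[
s\mapsto (e^{-s},e^{-\alpha s})\qquad(\operatorname{Re}s>0),
\]
with $\alpha$ irrational, on which no nonzero analytic function vanishes identically. Theorem \ref{thm: transfer} shows that every Bergman quotient module whose spectrum omits the point $1$ transfers isomorphically along this curve. We apply it to a module built from the invertible noncyclic function of Borichev and Hedenmalm \cite{BH}. The idea that exponential sums with dense frequencies behave locally like Hardy or Bergman functions comes from the theory of Dirichlet series; see Olsen and Saksman \cite{OS} and Olsen \cite{Ol}. For the link between frames of orbits and quotient modules of the bidisc, see \cite{BC}.

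For $n=1$, part (2) of Question \ref{quest} contains the invariant subspace problem, since every strict contraction is a Beurling $1$-tuple. That problem has a negative answer \cite{Cl,Tao}. A second variable changes the situation.

\begin{thm}\label{thm: nest}
Let $n\geq2$, and let $T$ be a Beurling $n$-tuple on $\clh$. There is a singular inner function $\theta$ on $\D$ such that the subspaces
\[
\clm_t=\cran\theta^t(T_1)\theta^t(T_2)\qquad(t\geq 0)
\]
decrease from $\clh$ to $\{0\}$, and $t\mapsto P_{\clm_t}$ is strongly continuous. Each $\clm_t$ is invariant under every operator that commutes with $T_1$ and $T_2$.
\end{thm}

There is no restriction here on the dimensions of $\cle$ and $\cle_*$. The existence of an invariant subspace for scalar $\Theta$ is in \cite[Proposition 5.3]{Yang}. Our proof follows Esterle \cite{Es} in producing kernel vectors by dividing a vector by a singular inner function in two different ways (see also Gamal' \cite{Ga}). One of the two divisions is carried out in the manner of Cohen's factorization theorem \cite{Co}.

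Both theorems bear on Yang's question \cite[Problem 6]{Yang} whether the model pair on every infinite-dimensional quotient module of $H^2(\D^2)$ has a nontrivial joint invariant subspace. We do not settle that question. Theorem \ref{thm: main} shows that such a subspace cannot always be obtained as the closure of the range of a bounded function of the pair.

The paper is organized as follows. Section \ref{sec: basics} collects the results that we quote. Section \ref{sec: Bergman} constructs the Bergman quotient module, and Section \ref{sec: transfer} moves it to the polydisc and proves Theorem \ref{thm: main}. Section \ref{sec: Beurling} proves Theorem \ref{thm: nest}. In Section \ref{sec: remarks}, we solve the problem of Izuchi, Nakazi and Seto \cite{INS}, \cite[Problem 2]{Yang}, and give a necessary condition for commutant lifting on Beurling quotient modules.

\section{Basic settings}\label{sec: basics}

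Let $A^2$ be the Bergman space of $\D$ with respect to normalized area measure. A quotient module of $A^2$ is a closed $M_z^*$-invariant subspace. Let $\clk$ be a quotient module of $A^2$ or of a Hardy space, with model operator or tuple $B$. For a bounded analytic function $\phi$, put $\phi(B)=P_\clk M_\phi|_\clk$, so that
\[
\phi(B)^*=M_\phi^*|_\clk .
\]
This is a contractive homomorphism. If $\phi_k\to\phi$ boundedly and pointwise, then $\phi_k(B)\to\phi(B)$ weakly. The same holds for any contraction $T$ of class $C_{\cdot0}$, that is, with $T^{*k}\to0$ strongly \cite{NF}. We write $x\otimes x$ for the operator $\la\cdot,x\ra x$.

A closed null set $E\subseteq\T$ is a \textit{Carleson set} if $\log\operatorname{dist}(\cdot,E)$ is integrable on $\T$. We need the following results on the disc.

\begin{thm}\label{thm: disc}
\begin{enumerate}
\item \textup{(Borichev and Hedenmalm \cite{BH}.)} There is $F\in A^2$ such that $1/F\in A^2$ and the polynomial multiples of $F$ are not dense in $A^2$.
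\item \textup{(Korenblum \cite{Ko}, Roberts \cite{Ro}.)} If the measure of a singular inner function $\theta$ vanishes on every Carleson set, then $\theta A^2$ is dense in $A^2$.
\item \textup{(Taylor and Williams \cite{TW}.)} For every Carleson set $E$, there is an outer function $u\in H^\infty(\D)\cap C^\infty(\T)$ that vanishes on $E$ together with all its derivatives.
\item \textup{(Zygmund \cite[Chapter V, Section 7]{Zy}.)} If $N_k$ are positive integers with $N_{k+1}\geq 3N_k$, then the partial products of $\prod_k(1+\frac12\operatorname{Re}z^{N_k})$ converge weak-$*$ to a singular probability measure on $\T$.
\end{enumerate}
\end{thm}

For a contraction $X$, let $D_X=(I-X^*X)^{1/2}$ and $\cld_X=\cran D_X$. The following property of Beurling tuples is part of \cite[Theorem 3.4]{DPS}.

\begin{thm}\label{thm: DPS}
If $T$ is a Beurling tuple and $i\neq j$, then $T_i$ maps $\cld_{T_j}$ isometrically into itself.
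\end{thm}

\section{Bergman quotient modules}\label{sec: Bergman}

This section proves a version of Theorem \ref{thm: main} for the Bergman space, with an additional condition on the spectrum. We first find a module that has a smooth functional calculus.

\begin{lem}\label{lem: tempered}
There is a nonzero quotient module $\clk$ of $A^2$ whose model operator $B$ has the following properties:
\begin{enumerate}
\item $\sigma(B)\subseteq\T\setminus\{1\}$;
\item $\|B^{-k}\|=O(k^3)$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $F$ as in Theorem \ref{thm: disc}(1), and let $[F]$ be the closure of its polynomial multiples. Let $B_0$ be the model operator on $\clk_0=A^2\ominus[F]\neq\{0\}$. Fix $\lambda\in\D$. Multiplication by $(z-\lambda)/(1-\bar\lambda z)$ on $A^2$ is unitarily equivalent to $M_z$, which is bounded below by $1/\sqrt2$. Hence
\begin{equation}\label{eqn: below}
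\|(z-\lambda)g\|\geq\tfrac1{\sqrt2}(1-|\lambda|)\|g\|\qquad(g\in A^2).
\end{equation}

Suppose that $g\in\clk_0$ and $(B_0-\lambda)g=0$. Then $p_jF\to(z-\lambda)g$ for some polynomials $p_j$. As $F(\lambda)\neq0$, we have $p_j(\lambda)\to0$, and \eqref{eqn: below} gives
\[
\frac{p_j-p_j(\lambda)}{z-\lambda}F\to g.
\]
Thus $g\in[F]$, and so $g=0$. Next, for $h\in\clk_0$, the function
\[
g=\frac{h-h(\lambda)F/F(\lambda)}{z-\lambda}
\]
lies in $A^2$ and satisfies $(B_0-\lambda)P_{\clk_0}g=h$. Apply the estimate $|f(\lambda)|\leq\|f\|/(1-|\lambda|)$ to $h$ and to $1/F$, and use \eqref{eqn: below}. We find that $B_0-\lambda$ is invertible and
\[
\|(B_0-\lambda)^{-1}\|\leq c(1-|\lambda|)^{-3}\qquad(\lambda\in\D).
\]
The Cauchy estimates now give $\|B_0^{-k}\|=O(k^3)$. Consequently,
\begin{equation}\label{eqn: smooth}
\psi\mapsto\psi(B_0)=\sum_{k\in\Z}\hat\psi(k)B_0^k
\end{equation}
is a unital homomorphism on $C^\infty(\T)$.

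By a partition of unity, there is $\psi\in C^\infty(\T)$ with $\psi(B_0)\neq0$ and $\operatorname{supp}\psi\neq\T$. After rotating $F$, we may assume that $1\notin\operatorname{supp}\psi$. Set $\clk=\cran\psi(B_0)^*$. This nonzero space is invariant under $\chi(B_0)^*$ for all $\chi\in C^\infty(\T)$. So it is a quotient module, and its model operator $B$ satisfies (2). In particular, $\sigma(B)\subseteq\T$. Finally, choose $\chi\in C^\infty(\T)$ with $(1-z)\chi\psi=\psi$. Then $\chi(B_0)^*|_\clk$ is the inverse of $I-B^*$.
\end{proof}

\begin{prop}\label{prop: Bergman}
For $B$ as in Lemma \ref{lem: tempered}, the operator $\phi(B)^*$ is injective for every nonzero $\phi\in H^\infty(\D)$.
\end{prop}

\begin{proof}
Let $\clg$ be the set of $\phi\in H^\infty(\D)$ for which $\phi(B)^*$ is injective. It is closed under finite products. It is also closed under infinite products in the following sense. Suppose that $\phi=\phi_k\rho_k$, where $\phi_k\in\clg$ and $\rho_k\to1$ boundedly and pointwise. If $\phi(B)^*x=0$, then $\rho_k(B)^*x=0$ for all $k$, and hence $x=0$.

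If $\phi A^2$ is dense in $A^2$, then $\phi\in\clg$. So $\clg$ contains the bounded outer functions and the singular inner functions of Theorem \ref{thm: disc}(2). Since $\sigma(B)\subseteq\T$, it contains every Blaschke factor, and hence every Blaschke product.

Now let $\theta$ be a singular inner function whose measure is supported on a Carleson set $E$, and take $u$ as in Theorem \ref{thm: disc}(3). Each derivative of $\theta$ on $\T\setminus E$ grows at most like a power of $1/\operatorname{dist}(\cdot,E)$. Thus $u\theta$ and $u\bar\theta$ belong to $C^\infty(\T)$. The calculus \eqref{eqn: smooth} for $B$ agrees with the $H^\infty$ calculus on $H^\infty(\D)\cap C^\infty(\T)$, and $u^2=(u\theta)(u\bar\theta)$. Therefore
\[
u(B)^2=\theta(B)\,u(B)\,(u\bar\theta)(B).
\]
The left side has dense range, and so $\theta\in\clg$.

Every finite positive singular measure is a countable sum of measures supported on Carleson sets, plus a measure that vanishes on all Carleson sets. Hence $\clg$ contains every singular inner function. The canonical factorization of $\phi$ completes the proof.
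\end{proof}

\section{Transfer to the polydisc}\label{sec: transfer}

Throughout this section, $\clk$ is any quotient module of $A^2$ whose model operator $B$ satisfies $1\notin\sigma(B)$. Define
\[
G=(I+B)(I-B)^{-1},\qquad \xi=(I-B)^{-2}P_\clk1,\qquad u_t(z)=\exp\Big(-t\,\frac{1+z}{1-z}\Big).
\]
Letting $r\to1$ in $u_t(rB)$, we see that $u_t(B)=e^{-tG}$ for $t\geq0$. For $x\in\clk$, put
\[
\psi_x(t)=\la e^{-tG^*}x,\xi\ra .
\]
This is an entire function of exponential type, and $\psi_x'=-\psi_{G^*x}$. We begin with a Plancherel formula.

\begin{lem}\label{lem: Plancherel}
For every $x\in\clk$,
\[
\|x\|^2=4\int_0^\infty t\,|\psi_x(t)|^2\,dt .
\]
\end{lem}

\begin{proof}
On $A^2$, we have $I-2M_zM_z^*+M_z^2M_z^{*2}=1\otimes1$. Compression to $\clk$ gives
\[
I-2BB^*+B^2B^{*2}=P_\clk1\otimes P_\clk1.
\]
For every operator $X$ on $\clk$,
\[
GX+XG^*=2(I-B)^{-1}(X-BXB^*)(I-B^*)^{-1}.
\]
Using this twice, starting from $X=I$, we obtain $G^2+2GG^*+G^{*2}=4\,\xi\otimes\xi$. Hence the function $\beta(t)=\|e^{-tG^*}x\|^2$ satisfies $\beta''=4|\psi_x|^2$. As $t\to\infty$, the contractions $M_{u_t}^*$ tend to zero on the kernel functions, and so strongly. Thus $\beta$ is convex and tends to zero at infinity. It follows that $\beta(0)=\int_0^\infty t\beta''(t)\,dt$.
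\end{proof}

For irrational $\alpha$, the numbers $j+k\alpha$ have density proportional to $t$ near $t$, at every fixed scale. This allows us to replace the integral by a sum.

\begin{lem}\label{lem: sampling}
Let $\alpha>0$ be irrational. There are $c_1,c_2>0$ such that
\[
c_1\|x\|^2\leq\sum_{j,k\geq0}|\psi_x(j+k\alpha)|^2\leq c_2\|x\|^2\qquad(x\in\clk).
\]
\end{lem}

\begin{proof}
The points of $\Gamma=\{j+k\alpha:j,k\geq0\}$ are distinct. Write $\psi=\psi_x$, and denote the sum in the statement by $\Sigma(x)$. If $J$ is an interval of length $\delta$, then
\begin{equation}\label{eqn: Sobolev}
|\psi(t)|^2\leq2|\psi(\tau)|^2+2\delta\int_J|\psi'|^2\qquad(t,\tau\in J).
\end{equation}
The interval $[s,s+1)$ contains at most $1+(s+1)/\alpha$ points of $\Gamma$. Taking $t\in\Gamma$ in \eqref{eqn: Sobolev} and averaging in $\tau$, we get
\[
\Sigma(x)\leq c\int_0^\infty(1+t)\big(|\psi_x|^2+|\psi_{G^*x}|^2\big)\,dt .
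\]
Since $|\psi_x(t)|\leq\|x\|\|\xi\|$ for $t\ge0$, the upper bound follows from Lemma \ref{lem: Plancherel}.

For the lower bound, fix $\delta\in(0,1)$ with $\delta\|G\|\leq1/4$, and let $J=[s,s+\delta)$. Each integer $k\in[0,s/\alpha]$ with $k\alpha\in J+\Z$ gives a point of $\Gamma\cap J$. The sequence $(k\alpha)$ is equidistributed modulo $1$, uniformly over arcs. So there is $s_0\geq1$ such that
\[
\#(\Gamma\cap J)\geq\frac{\delta(s+1)}{2\alpha}\qquad(s\geq s_0).
\]
Integrate \eqref{eqn: Sobolev} over $t\in J$ and average over $\tau\in\Gamma\cap J$. Since $t\leq s+1\leq2t$ on $J$, we obtain
\[
\int_Jt|\psi|^2\,dt\leq4\alpha\sum_{\tau\in\Gamma\cap J}|\psi(\tau)|^2+4\delta^2\int_Jt|\psi'|^2\,dt\qquad(s\geq s_0).
\]
Sum this over a partition of $[s_0,\infty)$, and apply Lemma \ref{lem: Plancherel} to $x$ and to $G^*x$. The derivative terms contribute at most $\delta^2\|G^*x\|^2\leq\|x\|^2/16$. Therefore
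\begin{equation}\label{eqn: compact}
\frac3{16}\|x\|^2\leq4\alpha\,\Sigma(x)+\int_0^{s_0}t|\psi_x(t)|^2\,dt .
\end{equation}

Suppose that $\|x_m\|=1$ and $\Sigma(x_m)\to0$. We may assume that $x_m\to x$ weakly. Then $\psi_x$ vanishes on $\Gamma$, which has at least $cR^2$ points in $[0,R]$. By Jensen's formula, a nonzero entire function of exponential type has only $O(R)$ zeros there. So $\psi_x=0$, and $\psi_{x_m}\to0$ boundedly and pointwise on $[0,s_0]$. This contradicts \eqref{eqn: compact}.
\end{proof}

Now let $n\geq2$. Fix rationally independent positive numbers $\alpha_1=1,\alpha_2,\dots,\alpha_n$, and define $\Phi:\D\to\D^n$ by
\[
\Phi=\big(u_{\alpha_1},\,u_{\alpha_2},\,\tfrac12u_{\alpha_3},\dots,\tfrac12u_{\alpha_n}\big).
\]

\begin{thm}\label{thm: transfer}
There are a quotient module $\clq$ of $H^2(\D^n)$ and a bounded invertible operator $\Lambda:\clk\to\clq$ such that
\begin{equation}\label{eqn: intertwine}
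M_\phi^*\Lambda=\Lambda\,(\phi\circ\Phi)(B)^*\qquad(\phi\in H^\infty(\D^n)).
\end{equation}
Moreover, $\phi\circ\Phi\neq0$ whenever $\phi\neq0$.
\end{thm}

\begin{proof}
Let $V_i=\Phi_i(B)$, and define
\[
\Lambda x=\sum_{k\in\Z_+^n}\la V^{*k}x,\xi\ra z^k\qquad(x\in\clk).
\]
With $\Sigma$ as in the preceding proof and $\alpha=\alpha_2$, we have
\[
\|\Lambda x\|^2=\sum_{k_3,\dots,k_n\geq0}\Sigma\big(V_3^{*k_3}\cdots V_n^{*k_n}x\big),
\]
which is just $\Sigma(x)$ when $n=2$. Since $\|V_i\|\leq1/2$ for $i\geq3$, Lemma \ref{lem: sampling} gives
\[
c_1\|x\|^2\leq\|\Lambda x\|^2\leq(4/3)^{n-2}c_2\|x\|^2 .
\]
Thus $\clq=\Lambda\clk$ is closed. Clearly $M_{z_i}^*\Lambda=\Lambda V_i^*$. So $\clq$ is a quotient module, and \eqref{eqn: intertwine} holds for polynomials. It extends to all $\phi\in H^\infty(\D^n)$ by bounded pointwise approximation.

Finally, let $\phi=\sum a_kz^k\neq0$. For $0<z<1$ and $s=(1+z)/(1-z)$,
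\[
\phi(\Phi(z))=\sum_{k\in\Z_+^n}a_k2^{-(k_3+\dots+k_n)}e^{-s(k_1\alpha_1+\dots+k_n\alpha_n)}.
\]
The exponents $k_1\alpha_1+\dots+k_n\alpha_n$ are distinct and tend to infinity. The nonzero term with the smallest exponent dominates as $s\to\infty$, and so $\phi\circ\Phi\neq0$.
\end{proof}

We are ready for the main result.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply Theorem \ref{thm: transfer} to the module $\clk$ of Lemma \ref{lem: tempered}, and put $\cls=\clq^\perp$. As $\clk\neq\{0\}$, this submodule is proper. Let $\phi\in H^\infty(\D^n)$ be nonzero. Then $\phi\circ\Phi\neq0$, and $(\phi\circ\Phi)(B)^*$ is injective by Proposition \ref{prop: Bergman}. By \eqref{eqn: intertwine},
\[
\big(\cls+\phi H^2(\D^n)\big)^\perp=\clq\cap\ker M_\phi^*=\{0\}.
\]
For the last assertion, note that $\clq_\theta=\ker M_\theta^*$.
\end{proof}

Square matrix inner functions do no better than scalar ones.

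\begin{cor}
Let $\cls$ be as in Theorem \ref{thm: main}, and let $\dim\cle<\infty$. Then $(\cls^\perp\otimes\cle)\cap\clq_\Theta=\{0\}$ for every inner function $\Theta$ on $\D^n$ whose values are operators on $\cle$.
\end{cor}

\begin{proof}
By Cramer's rule, $(\det\Theta)H^2_\cle(\D^n)\subseteq\Theta H^2_\cle(\D^n)$. Hence $\clq_\Theta\subseteq\clq_{\det\Theta}\otimes\cle$, and $\det\Theta$ is inner.
\end{proof}

\section{Beurling tuples}\label{sec: Beurling}

We turn to part (2) of Question \ref{quest}. The following vectors are the ones that we can move into the kernel of an inner function.

\begin{defn}
Let $X$ be a contraction of class $C_{\cdot0}$ on $\clh$. A vector $y\in\clh$ is \textit{divisible} for $X$ if there is a constant $c$ with the following property: for every inner function $\theta$ on $\D$, there is $h\in\clh$ with $y=\theta(X)^*h$ and $\|h\|\leq c$. We write $\cly(X)$ for the linear space of divisible vectors.
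\end{defn}

\begin{lem}\label{lem: divisible}
If $T$ is a Beurling $n$-tuple on $\clh$ and $n\geq2$, then $\cly(T_1)+\cly(T_2)$ is dense in $\clh$.
\end{lem}

\begin{proof}
Let $\cli_i=\{x:D_{T_i}T_i^kx=0\text{ for all }k\geq0\}$. The restriction of $T_i$ to this invariant subspace is an isometry of class $C_{\cdot0}$, that is, a shift. So for inner $\theta$, the contraction $\theta(T_i)$ is isometric on $\cli_i$, and $x=\theta(T_i)^*\theta(T_i)x$ for $x\in\cli_i$. Hence $\cli_i\subseteq\cly(T_i)$.

By Theorem \ref{thm: DPS}, $\cld_{T_2}\subseteq\cli_1$. Also, $\cly(T_1)$ is invariant under $T_2^*$. Therefore $T_2^{*k}\cld_{T_2}\subseteq\cly(T_1)$ for all $k\geq 0$, and
\[
\cly(T_1)^\perp\subseteq\cli_2\subseteq\cly(T_2).\qedhere
\]
\end{proof}

\begin{prop}\label{prop: Cohen}
Let $T_1$ and $T_2$ be contractions of class $C_{\cdot0}$ on a separable Hilbert space. There is a singular inner function $\theta$ such that
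\[
\cly(T_i)\subseteq\overline{\bigcup_{t>0}\ker\theta^t(T_i)^*}\qquad(i=1,2).
\]
\end{prop}

\begin{proof}
Choose a sequence of pairs $(X_m,y_m)$, $m\geq1$, with $X_m\in\{T_1,T_2\}$ and $y_m\in\cly(X_m)$. We arrange that $(T_i,y)$ occurs infinitely often for each $y$ in a dense subset of $\cly(T_i)$. Let $c_m$ be a constant for $y_m$ as in the definition, and choose $t_m>0$ with
\[
c_m\exp(-2^{-m}t_m)\leq2^{-m}.
\]

We shall choose positive integers $N_k$ with $N_{k+1}\geq3N_k$. Starting with $R_0=F_0=1$, define on $\T$
\[
R_k=R_{k-1}\big(1+\tfrac12\operatorname{Re}z^{N_k}\big),\qquad F_k=F_{k-1}+\tfrac12z^{N_k}R_{k-1}.
\]
The trigonometric polynomial $R_{k-1}$ has degree $d_k=N_1+\dots+N_{k-1}<N_k$. So $F_k$ is an analytic polynomial, $F_k(0)=1$, and $\operatorname{Re}F_k=R_k\geq2^{-k}$ on $\T$. Put
\[
y_{m,k}=e^{t_m(F_k-F_m)}(X_m)^*y_m\qquad(k\geq m).
\]
For $k>m$, we have $y_{m,k}-y_{m,k-1}=g(X_m)^*y_{m,k-1}$, where
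\[
g=\exp\big(\tfrac12t_mz^{N_k}R_{k-1}\big)-1 .
\]
The function $g$ is divisible by $z^{N_k-d_k}$, and $\|g\|_\infty$ has a bound independent of $N_k$. Since $X_m\in C_{\cdot0}$, we can choose the $N_k$ inductively so that
\[
\|y_{m,k}-y_{m,k-1}\|\leq2^{-k}\qquad(m<k).
\]
Then $y_{m,k}$ converges, as $k\to\infty$, to a vector $y_m'$ with $\|y_m'-y_m\|\leq2^{-m}$.

The polynomial $F_k$ is the Herglotz integral of $R_k$. By Theorem \ref{thm: disc}(4), $F_k$ converges pointwise on $\D$ to a function $F$ for which $\theta=e^{-F}$ is a singular inner function. The functions $e^{-t_mF_k}$ are bounded by $1$, and
\[
e^{-t_mF_k}(X_m)^*y_{m,k}=e^{-t_mF_m}(X_m)^*y_m.
\]
Letting $k\to\infty$, we obtain
\[
\theta^{t_m}(X_m)^*y_m'=e^{-t_mF_m}(X_m)^*y_m .
\]
On the other hand, $y_m=\theta^{t_m}(X_m)^*h_m$ with $\|h_m\|\leq c_m$. Hence
\[
y_m'-e^{-t_mF_m}(X_m)^*h_m\in\ker\theta^{t_m}(X_m)^*.
\]
By the choice of $t_m$, this vector is within $2^{1-m}$ of $y_m$. The result follows.
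\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nest}]
As in \cite{DPS}, all Hilbert spaces are separable. Take $\theta$ as in Proposition \ref{prop: Cohen}. The operators $W_t=\theta^t(T_1)\theta^t(T_2)$ are the compressions to $\clq_\Theta$ of multiplication by $\theta^t(z_1)\theta^t(z_2)$. So they form a weakly continuous semigroup. The spaces $\cln_t=\ker W_t^*=\clm_t^\perp$ increase, and $\cln_0=\{0\}$. Their union is dense, by Lemma \ref{lem: divisible} and Proposition \ref{prop: Cohen}.

Weak continuity gives $\cln_t=\bigcap_{s>t}\cln_s$. If $t>0$ and $y\in\cln_t$, then $W_\varepsilon^*y\in\cln_{t-\varepsilon}$, and $W_\varepsilon^*y\to y$ weakly as $\varepsilon\to0$. So $\cln_t$ is also the closure of $\bigcup_{s<t}\cln_s$. This proves the strong continuity. The last assertion holds because an operator commuting with $T_1$ and $T_2$ commutes with $W_t$.
\end{proof}

In terms of inner functions, the theorem has the following consequence.

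\begin{cor}
Let $\Theta$ be an operator-valued inner function on $\D^n$, $n\geq2$. There is a singular inner function $\theta$ on $\D$ such that
\[
\Theta H^2_\cle(\D^n)=\bigcap_{t>0}\overline{\Theta H^2_\cle(\D^n)+\theta^t(z_1)\theta^t(z_2)H^2_{\cle_*}(\D^n)} .
\]
\end{cor}

\section{Concluding remarks}\label{sec: remarks}

We close with two further results on inner functions in the bidisc, and a comment on Yang's question. An inner function on $\D$ is a \textit{Carleson--Newman product} if it is constant or a finite product of interpolating Blaschke products. Both results use the following two standard facts.

First, if an inner function $q$ is not a Carleson--Newman product, then $q\circ\gamma_k\to0$ locally uniformly for some automorphisms $\gamma_k$ of $\D$. Indeed, otherwise a normal family argument bounds the means of $\log|q\circ\gamma|$ on the circle $|z|=1/2$ from below, uniformly over all automorphisms $\gamma$. By Jensen's formula, the singular measure of $q$ then has a bounded Poisson integral, so it is zero, and the zeros $a_j$ of $q$ satisfy $\sup_\gamma\sum_j(1-|\gamma(a_j)|)<\infty$. This Carleson measure condition characterizes Carleson--Newman products \cite{MS}.

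Second, for a trigonometric polynomial
\begin{equation}\label{eqn: g}
g=\sum_{|j|\leq N}c_j(z_1\bar z_2)^j,\qquad\|g\|_\infty\leq1,
\end{equation}
let $g_-$ be the sum of the terms with $j<0$. Then $\|g_-\|_\infty$ can be arbitrarily large, because the Riesz projection is unbounded in the supremum norm. We combine this with averaging over the rotations $z\mapsto\omega z$, $\omega\in\T$. This average is a contraction on $L^\infty(\T^2)$ that retains exactly the Fourier terms $(z_1\bar z_2)^j$. Compare Bakonyi and Timotin \cite{BT}, where a similar device is used for Hankel operators.

\subsection{A problem of Izuchi, Nakazi and Seto}
Let $q_1=q_1(z_1)$ and $q_2=q_2(z_2)$ be inner. The problem in \cite{INS}, \cite[Problem 2]{Yang} asks whether
\begin{equation}\label{eqn: INS}
\big(q_1H^2(\D^2)+q_2H^2(\D^2)\big)\cap H^\infty(\D^2)=q_1H^\infty(\D^2)+q_2H^\infty(\D^2).
\end{equation}
Nakazi and Seto proved this when $q_1$ or $q_2$ is a finite Blaschke product (see \cite[Theorem 4.4]{Yang}).

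\begin{thm}
The equality \eqref{eqn: INS} holds if and only if $q_1$ or $q_2$ is a Carleson--Newman product.
\end{thm}

\begin{proof}
Suppose that $q_1$ is a product of $m$ interpolating Blaschke products. We use induction on $m$, the case $m=0$ being trivial. Let $b$ be one of the factors, with zeros $a_j$. Choose $e_j\in H^\infty(\D)$ with $e_j(a_l)=\delta_{jl}$ and $\sum_j|e_j|$ bounded \cite[Chapter VII]{Gar}. If $f$ belongs to the left side of \eqref{eqn: INS}, then each $f(a_j,\cdot)$ is divisible by $q_2$. So
\[
h=\sum_je_j(z_1)f(a_j,z_2)/q_2(z_2)
\]
is bounded and analytic, and $f-q_2h=bf'$ with $f'\in H^\infty(\D^2)$. Write $bf'=q_1h_1+q_2h_2$ with $h_i\in H^2(\D^2)$. Then $h_2$ vanishes when $z_1=a_j$, and so it is divisible by $b$. The induction hypothesis now applies to $f'$ and $q_1/b$.

Conversely, suppose that \eqref{eqn: INS} holds. The sum $q_1H^2(\D^2)+q_2H^2(\D^2)$ is closed, since the projections onto its summands commute. By the open mapping theorem, there is $c$ such that every $f$ on the right side of \eqref{eqn: INS} can be written as $q_1f_1+q_2f_2$ with $\|f_i\|_\infty\leq c\|f\|_\infty$. This remains true if the $q_i$ are composed with automorphisms. If neither $q_i$ is a Carleson--Newman product, we may therefore let both tend to zero locally uniformly, keeping the same $c$. For $g$ as in \eqref{eqn: g}, put
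\[
f=q_1\sum_{j\geq0}c_jz_1^jM_{z_2}^{*j}q_2+q_2\sum_{j>0}c_{-j}z_2^jM_{z_1}^{*j}q_1 .
\]
Then $\bar q_2f_1+\bar q_1f_2=\bar q_1\bar q_2f$ tends to $g$ in $L^\infty(\T^2)$. Taking weak-$*$ limits, we get $g=h_1+h_2$, where $\|h_i\|_\infty\leq c$ and $h_i$ has no negative frequencies in $z_i$. The average of $h_2$ equals $g_-$ plus the mean of $h_2$. Hence $\|g_-\|_\infty\leq2c$ for all $g$, a contradiction.
\end{proof}

\subsection{Commutant lifting}
In one variable, Sarason's theorem says that every operator commuting with a scalar model operator is a bounded analytic function of it. For Beurling pairs, this fails in general, even with no control of norms.

\begin{thm}
Let $\theta$ be a scalar inner function on $\D^2$, and let $C$ be the model pair on $\clq_\theta$. Suppose that every operator commuting with $C$ has the form $\phi(C)$ with $\phi\in H^\infty(\D^2)$. Then $\theta(\cdot,\zeta)$ and $\theta(\zeta,\cdot)$ are Carleson--Newman products for almost every $\zeta\in\T$.
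\end{thm}

\begin{proof}
By the open mapping theorem, there is $c$ such that
\begin{equation}\label{eqn: lifting}
\operatorname{dist}\big(\bar\theta\phi,H^\infty(\D^2)\big)\leq c\|\phi(C)\|\leq c\sup_{\|h\|_{H^2}\leq1}\|(I-P)\bar\theta\phi h\|
\end{equation}
for all $\phi\in H^\infty(\D^2)$. Here $P$ projects $L^2(\T^2)$ onto $H^2(\D^2)$. Automorphisms of $\D^2$ act on $H^2(\D^2)$ by unitary weighted compositions, so composing $\theta$ with them preserves \eqref{eqn: lifting}.

For almost every $\zeta$, the limit $q=\lim_{r\to1}\theta(\cdot,r\zeta)$ exists and is inner. Suppose that one such $q$ is not a Carleson--Newman product, and fix $g$ as in \eqref{eqn: g}. Choose an automorphism $\gamma$ for which the first $N$ Taylor coefficients of $q\circ\gamma$ are small, and automorphisms $\gamma_r$ with $\gamma_r(0)=r\zeta$. The inner product of the unit vectors $\theta(\gamma(z_1),\gamma_r(z_2))$ and $q(\gamma(z_1))$ tends to $1$ as $r\to1$. We may therefore assume that $\theta=\sum_jz_1^j\theta_j(z_2)$ with $N\sum_{j<N}\|\theta_j\|_2\leq\log2$.

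Let $u(z_2)$ be the outer function with modulus $(1+N\sum_{j<N}|\theta_j|)^{-1}$. Then $|u(0)|\geq1/2$. The function
\[
\phi=u\sum_{j>0}c_{-j}z_2^jM_{z_1}^{*j}\theta
\]
satisfies $\|\bar\theta\phi-ug_-\|_\infty\leq1$. For $h\in H^2(\D^2)$, the function $(I-P)ug_-h$ is the part of $ugh$ with negative frequencies in $z_1$, and so has norm at most $\|h\|$. By \eqref{eqn: lifting}, the distance from $ug_-$ to $H^\infty(\D^2)$ is at most $2c+1$. After averaging, $u(0)g_-$ is within $2c+1$ of a constant. As $g_-$ has mean zero, $\|g_-\|_\infty\leq4(2c+1)$ for all $g$, a contradiction. The other variable is treated in the same way.
\end{proof}

We do not know whether the converse holds when the Carleson constants of the slices are uniformly bounded.

\subsection{On Yang's question}
The submodule constructed for Theorem \ref{thm: main} is not maximal. Indeed, the smooth functional calculus of $B$ has finite order. If it were supported at a single point $\zeta$, then a power of $B-\zeta$ would vanish, contrary to Proposition \ref{prop: Bergman}. So there are $\psi_1,\psi_2\in C^\infty(\T)$ with disjoint supports and $\psi_i(B)\neq0$. Then $\Lambda(\ker\psi_1(B)^*)$ is a nonzero quotient module properly contained in $\cls^\perp$. Whether $H^2(\D^2)$ has a maximal submodule of infinite codimension remains open.

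\end{document}
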